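\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Kb}{{\overline K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Mordell--Lang plus Geometric Bogomolov without Vojta's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

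\begin{document}
\begin{abstract}
We give a short proof of Liu's geometric ``Mordell--Lang plus Bogomolov'' theorem for semi-abelian varieties in characteristic zero. Galois descent and a single derivation replace the Vojta inequality. Like the original proof, ours uses the geometric Bogomolov theorem of Luo and Yu and does not use the Mordell--Lang theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a semi-abelian variety over a function field of characteristic zero. Liu \cite{Liu26} determined the subvarieties of $G$ in which the points close to a division group of finite rank are Zariski dense. Most of that paper is spent on a Vojta inequality, whose role is to bound the heights of these points. We obtain the height bound by a short argument in differential algebra, with no Diophantine approximation, and use it to give a complete proof of the theorem.

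\subsection{Heights and division groups}

Throughout, $k$ is an algebraically closed field of characteristic zero, $\mathcal B$ is a normal projective $k$-variety of dimension $b\geq1$ with an ample line bundle $\mathcal H$, and $K=k(\mathcal B)$. The group $G$ is an extension over $K$ of an abelian variety $A$ by a torus $T$, with projection $\pi:G\to A$. Replacing $K$ by a finite extension only multiplies all heights by a constant, and we do so whenever convenient.

Thus we may take $T=\Gm^t$. Then $G$ is the fiber product over $A$ of the complements of the zero sections in rigidified line bundles $Q_1,\ldots,Q_t\in\operatorname{Pic}^0(A)$. It is compactified by the fiber product $\overline G$ of the bundles $\mathbb P(\cO_A\oplus Q_j)$. Let $M$ be the line bundle of the boundary divisor $\overline G\setminus G$, and let $N$ be symmetric and ample on $A$. The sum $L$ of $M$ and the pullback of $N$ is ample on $\overline G$. Its canonical height on $G(\Kb)$ is
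\[
\hh_L=\hh_M+\hh_N\circ\pi,\qquad \hh_M(x)=\lim_{n\to\infty}\frac{h_M(nx)}{n},
\]
where $h_M$ is a Weil height and $\hh_N$ is the N\'eron--Tate height.

Fix a finitely generated subgroup $\Gamma_0\subset G(\Kb)$, and for $\epsilon>0$ write
\begin{gather*}
\Gamma=\{x\in G(\Kb): nx\in\Gamma_0\text{ for some }n\geq1\},\\
\Gamma_\epsilon=\{\gamma+z:\gamma\in\Gamma,\ z\in G(\Kb),\ \hh_L(z)<\epsilon\}.
\end{gather*}

\subsection{The main theorem}

Let $X\subset G_\Kb$ be a subvariety, and let $q:G_\Kb\to\widetilde G$ be the quotient by the identity component $S$ of $\Stab(X)$. One calls $X$ \emph{$\Gamma$-special} if
\begin{equation}\label{eq:special}
q(X)=q(\gamma)+\varphi(Y_\Kb)
\end{equation}
for some $\gamma\in\Gamma$, some subvariety $Y$ of a semi-abelian variety $G_0$ over $k$, and some homomorphism $\varphi:(G_0)_\Kb\to\widetilde G$ with finite kernel.

\begin{theorem}[{Liu \cite[Theorem~1.1]{Liu26}}]\label{thm:main}
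The following are equivalent.
\begin{enumerate}
\item The set $X(\Kb)\cap\Gamma_\epsilon$ is dense in $X$ for all $\epsilon>0$.
\item The subvariety $X$ is $\Gamma$-special.
\end{enumerate}
Condition \textup{(2)} is unchanged if $(G_0,\varphi)$ is taken to be the $\Kb/k$-trace of $\widetilde G$.
\end{theorem}

We say that $X$ \emph{has dense small points} if $\{x\in X(\Kb):\hh_L(x)<\epsilon\}$ is dense in $X$ for all $\epsilon>0$. Apart from classical facts on heights and algebraic groups, our only input is the following result, on which \cite{Liu26} also rests.

\begin{theorem}[{Luo--Yu \cite[Theorem~1.1]{LY25}}]\label{thm:LY}
The subvariety $X$ has dense small points if and only if $q(X)=\xi+\varphi(Y_\Kb)$, where $\xi$ is a torsion point of $\widetilde G$ and $G_0,Y,\varphi$ are as in \eqref{eq:special}.
\end{theorem}

The height bound takes the following form. Its proof is independent of Theorem~\ref{thm:LY}.

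\begin{theorem}\label{thm:height}
If $X$ has finite stabilizer, there are a closed subset $Z\subsetneq X$ and a constant $C$ such that
\[
\hh_L(x)\leq C\bigl(1+\hh_L(x-\gamma)\bigr)\qquad\text{for all }x\in(X\setminus Z)(\Kb)\text{ and }\gamma\in\Gamma.
\]
\end{theorem}

\subsection{Related results}

Over number fields, the analogue of Theorem~\ref{thm:main} is due to Poonen \cite{Poo99} and Zhang \cite{Zha00}, and to R\'emond \cite{Rem03} for general semi-abelian varieties. Poonen and Zhang study the Galois conjugates of the approximating points, using equidistribution and the Mordell--Lang theorem. R\'emond uses a Vojta inequality, and Theorem~\ref{thm:height} is a geometric counterpart of \cite[Theorem~1.2]{Rem03}. Liu carries R\'emond's method over to function fields, and reports that Jiang found a similar theorem independently. We have not seen Jiang's proof; the preprint \cite{Jia26} establishes a Vojta--R\'emond inequality over adelic curves. Theorem~\ref{thm:LY} builds on the abelian case, settled in \cite{GH19,CGHX21,XY22}.

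Our method comes from the differential approach to Mordell--Lang over function fields, developed by Buium \cite{Bui92} and Hrushovski \cite{Hru96} and simplified by Pillay--Ziegler \cite{PZ03} and Pillay \cite{Pil04}. Lemma~\ref{lem:dgroup} is Buium's construction, in the form used in \cite{Pil04}. The proof of Proposition~\ref{prop:coset} adapts the jet argument of \cite{PZ03}; for constant $G$, that proposition is essentially due to Kolchin \cite{Kol68}. Heights on ultrapowers are familiar from the globally valued fields of Ben Yaacov and Hrushovski; see \cite{Hul26,LLY26} for applications to small points. What we add is the descent in \S\ref{sec:descent}, which makes the differential method apply to points that are only \emph{near} $\Gamma$.

For points of bounded height we keep the strategy of \cite[\S\S2--3]{Liu26}. The seminorm $\rho$, the statement of Lemma~\ref{lem:point}, the dimension count in Lemma~\ref{lem:tuples}, and the application of Theorem~\ref{thm:LY} to the image of Zhang's difference map \cite{Zha98} all come from there. The covering argument in Section~\ref{sec:main} goes back to \cite[\S5]{Rem03}. We prove these steps in a shorter form and assume no result of \cite{Liu26}.

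\subsection{Plan of proof}

Write a point of $X$ as $x=\gamma+z$ with $\gamma\in\Gamma$ and $z$ of bounded height. Differentiating $x$ is of no use, because the field of definition of $z$ may be arbitrarily ramified. Instead we regard $\gamma$ as a point of $X-z$, a variety whose equations have bounded height. It also lies on all conjugates of $X-z$ over $F=K(\Gamma)$, so these equations can be replaced by equations of bounded height over $F$. Now $F/K$ is ramified at only finitely many places, and differentiation therefore preserves boundedness of heights in $F$. We can thus differentiate the equations. The outcome is that either $\gamma$ has bounded height, or it lies on a coset of positive dimension contained in $X-z$.

To avoid tracking degrees and constants we work in an ultrapower of $\Kb$, where the elements of bounded height form a field. The argument is the same for every $G$ and every transcendence degree. It needs no Siegel lemma, product theorem, or intersection estimate, and no reduction to a base curve.

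Section~\ref{sec:heights} collects the facts on heights, Section~\ref{sec:bounded} treats points of bounded height, and Section~\ref{sec:inequality} proves Theorem~\ref{thm:height}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\subsection{Notation and terminology}\label{sec:notation}

Subvarieties are closed and integral, and density refers to the Zariski topology. Let $\Phi\subset\Omega$ be algebraically closed fields of characteristic zero, and let $V$ be a variety over $\Phi$. A closed subset of $V_\Omega$ is defined over $\Phi$ exactly when it is stable under $\Aut(\Omega/\Phi)$. For $x\in V(\Omega)$, the \emph{locus} $\Loc(x/\Phi)$ is the smallest such subset containing $x$. It is a subvariety of $V_\Omega$, its ideal is generated by the functions over $\Phi$ that vanish at $x$, and it is the closure of the orbit of $x$ under $\Aut(\Omega/\Phi)$.

If $V$ is semi-abelian, the torsion points of $V_\Omega$ are $\Phi$-rational, and every algebraic subgroup of $V_\Omega$ is the closure of its torsion. Hence these subgroups, and the quotients by them, are defined over $\Phi$. A variety over $\Kb$ is \emph{constant} if it comes from $k$ by base change.

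\section{Heights and limits of division points}\label{sec:heights}

We record the properties of the canonical height that we need, show that $\Gamma$ is closed up to points of height zero, and introduce two subfields of an ultrapower of $\Kb$.

\subsection{Canonical heights}

A \emph{place} of a finite extension $K'/K$ is a prime divisor $w$ on the normalization of $\mathcal B$ in $K'$. Degrees of divisors are taken with respect to the pullback of $\mathcal H$. The height $h(f)$ of $f\in K'$ is the degree of its polar divisor divided by $[K':K]$; it is invariant under $\Gal(\Kb/K)$. The naive height of a point $(1:f_1:\cdots:f_n)$ lies between $\max_jh(f_j)$ and $\sum_jh(f_j)$.

A point $x\in G(K')$ is a tuple of nonzero vectors $x_j$ in the fibers of the $Q_j$ over $\pi(x)$. Put $\lambda_{j,w}(x)=\log\|x_j\|_w$, using the canonical metric of $Q_j$ for the absolute value $\exp(-\operatorname{ord}_w)$. Canonical metrics are compatible with tensor products and with pullback by homomorphisms \cite[\S9.5]{BG06}, so $\lambda_{j,w}$ is a homomorphism. It takes rational values on $G(K')$. This is N\'eron's theorem that, at a discrete valuation, the local symbol of a divisor and a cycle $(P)-(0)$ with $P\in A(K')$ is a rational number \cite[Chapter~11, \S5]{Lan83}. For a given $x$, almost all $\lambda_{j,w}(x)$ vanish, and
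\begin{equation}\label{eq:local}
\hh_M(x)=\frac1{[K':K]}\sum_{j,w}\deg(w)\,|\lambda_{j,w}(x)|.
\end{equation}
Indeed, $|\lambda_{j,w}|$ is a local height for the sum of the zero and infinity sections of $\mathbb P(\cO_A\oplus Q_j)$. So the right side is a Weil height for $M$, and it is homogeneous of degree one.

By \eqref{eq:local}, the function
\[
\rho(x)=\hh_M(x)+\hh_N(\pi(x))^{1/2}
\]
satisfies $\rho(x+y)\leq\rho(x)+\rho(y)$ and $\rho(nx)=|n|\rho(x)$. It extends to a seminorm on $\Lambda\otimes\bR$ for each subgroup $\Lambda\subset G(\Kb)$ of finite rank. Along any family of points, $\rho$ is bounded, or tends to zero, exactly when $\hh_L$ does.

\begin{lemma}\label{lem:functorial}
Let $\psi:G\to G'$ be a homomorphism of semi-abelian varieties over $\Kb$, and let $\rho'$ come from any choice of height data on $G'$. There is a constant $c$ such that $\rho(z)\leq1/n$ implies $\rho'(\psi(z))\leq c/n$, for all integers $n\geq1$. If $\psi$ is a closed immersion, the same holds with $\rho(z)$ and $\rho'(\psi(z))$ exchanged.
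\end{lemma}

\begin{proof}
Embed $G$ and $G'$ in projective spaces by multiples of their ample bundles. On the members of a finite open cover, $\psi$ is given by homogeneous polynomials, so it preserves boundedness of heights. This proves the case $n=1$. Applying that case to $nz$ gives the general one. For a closed immersion, argue in the same way with the morphism $\psi(G)\to G$.
\end{proof}

\begin{lemma}\label{lem:point}
If $a\in G(\Kb)$ and $\inf_{\gamma\in\Gamma}\rho(a-\gamma)=0$, then $\rho(a-\gamma)=0$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Choose $K'$ such that $\Lambda=\Gamma_0+\bZ a$ lies in $G(K')$. On $\Lambda\otimes\bR$, the kernel of $\hh_M$ is cut out by the rational linear forms $\lambda_{j,w}$. The kernel of $\hh_N\circ\pi$ is also a rational subspace: if $A_0$ is the image of the $\Kb/k$-trace of $A$, then $\hh_N$ is positive definite on $(A(\Kb)/A_0(k))\otimes\bR$ \cite[Theorem~9.15]{Con06}. Hence $\Gamma\otimes\bR+\ker\rho$ is a sum of two rational subspaces of $\Lambda\otimes\bR$. It is closed for the seminorm $\rho$, so it contains $a$. As $a$ is a rational vector, it lies in $\Gamma\otimes\bQ+\ker\rho$. Finally, $\Gamma$ is divisible and so maps onto $\Gamma\otimes\bQ$.
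\end{proof}

\subsection{Heights in an ultrapower}\label{sec:ultra}

Let $I$ be a set with an ultrafilter; limits and the words ``almost all'' refer to this ultrafilter. For a set $P$, let $P^*$ be the set of families $(p_i)_{i\in I}$ in $P$, two families being identified if they agree for almost all $i$. Then $\Omega=\Kb^*$ is an algebraically closed field containing $\Kb$, and $V(\Omega)=V(\Kb)^*$ for every $\Kb$-scheme $V$ of finite type. A star will always denote an ultrapower, never a group of units.

\begin{lemma}\label{lem:fields}
Let $s=(s_i)$ be a family of real numbers $s_i\geq1$.
\begin{enumerate}
\item The following are algebraically closed subfields of $\Omega$:
\[
\Omega_s=\{f:\lim h(f_i)/s_i<\infty\},\qquad\Omega_0=\{f:\lim h(f_i)=0\}.
\]
\item A point $x\in G(\Omega)$ lies in $G(\Omega_s)$ if and only if $\lim\hh_L(x_i)/s_i<\infty$.
\item Let $H\subset G_\Kb$ be a constant semi-abelian subvariety. A point $y\in H(\Omega)$ lies in $H(\Omega_0)$ if and only if $\lim\rho(y_i)=0$.
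\end{enumerate}
\end{lemma}

\begin{proof}
The heights of $f\pm g$ and $fg$ are at most $h(f)+h(g)$, and $h(1/f)=h(f)$. The height of a root of a monic polynomial is at most the sum of the heights of the coefficients. This gives (1). Assertion (2) holds because, up to a bounded function, $\hh_L$ is a positive multiple of the naive height in a projective embedding of $G$.

For (3), Lemma~\ref{lem:functorial} lets us use height data $M_H,N_H,L_H$ on $H$ that are defined over $k$. A line bundle $P$ on a projective $k$-variety has the Weil height $y\mapsto\deg(y^*P)/[K':K]$ on $K'$-points, and this height is additive and functorial with no error term. Since $[n]^*M_H=nM_H$ and $[n]^*N_H=n^2N_H$, it is the canonical height for these two bundles. So $\hh_{L_H}$ is exactly a positive multiple of the naive height in a projective embedding of $H$ over $k$.
\end{proof}

\section{Points of bounded height}\label{sec:bounded}

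Once heights are bounded, finite rank yields arbitrarily small balls that meet $X$ in dense sets. We show that the centers of such balls accumulate at an algebraic point.

\begin{proposition}\label{prop:bounded}
Let $X$ have finite stabilizer. Suppose that $\gamma_1,\gamma_2,\ldots\in G(\Kb)$ are such that each set
\[
E_n=\{x\in X(\Kb):\rho(x-\gamma_n)<1/n\}
\]
is dense in $X$. Then $\liminf_n\rho(a-\gamma_n)=0$ for some $a\in G(\Kb)$.
\end{proposition}

This is clear if $X$ is a point. For the rest of the section, $X$ has finite stabilizer and dimension $d\geq1$.

\subsection{The difference map}

Put $m=\dim G+1$, define $\alpha:G^m\to G^{m-1}$ by $\alpha(x_1,\ldots,x_m)=(x_j-x_1)_{2\leq j\leq m}$, and let $W$ be the closure of $\alpha(X^m)$.

\begin{lemma}\label{lem:tuples}
Let $X_1,\ldots,X_m\subset G_\Kb$ be subvarieties of dimension $d$.
\begin{enumerate}
\item There is a dense open $U\subset X^m$ with the following property. If $(x_j)\in U(\Kb)$ and $g\in G(\Kb)$ satisfy $x_j+g\in X_j$ for all $j$, then $X+g=X_j$ for all $j$.
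\item If $\alpha(X_1\times\cdots\times X_m)$ has closure $W$, then all the $X_j$ equal the same translate of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a given $g$, the tuples in question form the set $P_g=\prod_j(X\cap(X_j-g))$. Since $\Stab(X)$ is finite, only finitely many $g$ satisfy $X+g=X_j$ for some $j$. For all other $g$ we have $\dim P_g\leq m(d-1)$, so their union is a constructible set of dimension at most $\dim G+m(d-1)<md$. Remove its closure from $X^m$, together with those of the finitely many remaining $P_g$ that differ from $X^m$. This proves (1).

In (2), both $\alpha(U)$ and $\alpha(\prod_jX_j)$ contain dense open subsets of $W$, so they meet. Two tuples with the same image under $\alpha$ differ by a common translation, and (1) applies.
\end{proof}

\subsection{The limit point}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $U$ be given by Lemma~\ref{lem:tuples}(1) for $X_1=\cdots=X_m=X$.

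\emph{Step 1: $W$ is constant.} If $(v_2,\ldots,v_m)$ stabilizes $W$, then Lemma~\ref{lem:tuples}(2), applied to $X,X+v_2,\ldots,X+v_m$, shows that each $v_j$ stabilizes $X$. So $\Stab(W)$ is finite. The dense subsets $\alpha(E_n^m)$ show that $W$ has dense small points. Theorem~\ref{thm:LY} gives $W=\xi+\varphi((W_0)_\Kb)$, where $\xi$ is torsion, $W_0\subset G_0$ is defined over $k$, and $\varphi=(\varphi_2,\ldots,\varphi_m)$ maps $(G_0)_\Kb$ to $G_\Kb^{m-1}$.

Let $H\subset G_\Kb$ be the sum of the images of the $\varphi_j$. It is a quotient of $(G_0^{m-1})_\Kb$, so by \S\ref{sec:notation} it is constant and the maps $\varphi_j:G_0\to H$ are defined over $k$. As $0\in W$, the torsion point $\xi$ lies in $H^{m-1}$ and is therefore $k$-rational. Thus $W$ is a subvariety of $H^{m-1}$ defined over $k$. In particular $X-X\subset H$.

\emph{Step 2: a translate of $X$ is constant.} The set $W(k)$ is dense in $W$, so it meets $\alpha(U)$. Choose $(a_j)\in U(\Kb)$ with all $a_j-a_1$ in $H(k)$, and put $a=a_1$ and $Y=X-a\subset H$. Let $\sigma\in\Aut(\Kb/k)$ act on $H(\Kb)$. The closure of $\alpha((\sigma Y)^m)$ is $\sigma W=W$, so $\sigma Y=Y-g$ for some $g$, by Lemma~\ref{lem:tuples}(2). The points $a_j-a$ of $Y$ are fixed by $\sigma$ and hence lie on $Y-g$. This says that $a_j+g\in X$ for all $j$. By the choice of $U$ we get $X+g=X$, that is, $\sigma Y=Y$. So $Y$ is defined over $k$.

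\emph{Step 3: the centers accumulate at $a$.} For each $n$ choose $(x_{1,n},\ldots,x_{m,n})\in E_n^m\cap U$. Form $\Omega$ with a nonprincipal ultrafilter on the positive integers, and put $y_j=(x_{j,n}-a)_n\in Y(\Omega)$. Since $\rho(x_{j,n}-x_{1,n})<2/n$, Lemma~\ref{lem:fields}(3) gives $y_j-y_1\in H(\Omega_0)$. Therefore the closed set
\[
\{y\in H(\Omega):y+(y_j-y_1)\in Y(\Omega)\text{ for }1\leq j\leq m\}
\]
is defined over $\Omega_0$. It contains $y_1$. By the choice of $U$, applied for almost all $n$, it is contained in the finite set $y_1+\Stab(X)$. As $\Omega_0$ is algebraically closed, $y_1\in H(\Omega_0)$. By Lemma~\ref{lem:fields}(3) again, $\rho(x_{1,n}-a)$ tends to zero along the ultrafilter, and hence so does $\rho(\gamma_n-a)$.
\end{proof}

\section{A height inequality from differentiation}\label{sec:inequality}

In this section we prove Theorem~\ref{thm:height}. Enlarge $K$ so that $\Gamma_0\subset G(K)$, and let $F=K(\Gamma)\subset\Kb$ be the field generated by the coordinates of the points of $\Gamma$.

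\subsection{A derivation}

Choose a transcendence basis $u_1,\ldots,u_b$ of $K/k$, and choose $c_1,\ldots,c_b\in k$ linearly independent over $\bQ$. The derivation
\[
\partial=\sum_jc_ju_j\frac{\partial}{\partial u_j}
\]
extends uniquely from $k(u)$ to $\Kb$ and preserves every intermediate field.

Its kernel on $\Kb$ is $k$. Indeed, let $P,Q\in k[u]$ be nonzero and coprime, with $\partial(P/Q)=0$. Then $P$ divides $\partial P$ and $Q$ divides $\partial Q$, so $P$ and $Q$ are eigenvectors of $\partial$ with the same eigenvalue. Distinct monomials have distinct eigenvalues, so $P/Q\in k$. If now $f\in\Kb$ and $\partial f=0$, differentiating the minimal polynomial of $f$ over $k(u)$ shows that its coefficients lie in $k$. Hence $f\in k$.

\begin{lemma}\label{lem:derivative}
There is a constant $c$ such that $h(\partial f)\leq2h(f)+c$ for all $f\in F$.
\end{lemma}

\begin{proof}
Over a dense open subset of $\mathcal B$, the group $G$ spreads out to an extension of an abelian scheme by a torus, the elements of $\Gamma_0$ extend to sections, and $\partial$ preserves the structure sheaf. Multiplication by any $n\geq1$ is finite \'etale on this group scheme, so $F/K$ is unramified at each place $v$ meeting the open subset. A derivation that preserves a discrete valuation ring preserves its unramified extensions. So $\partial\cO_w\subset\cO_w$ for every place $w$ above such a $v$ in a finite subextension $K'$ of $F/K$. Put $n_v=0$ for these $v$.

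Let $v$ be one of the finitely many other places, with uniformizer $\varpi$. Choose $n_v\geq0$ such that $\delta=\varpi^{n_v}\partial$ maps $\cO_v$ into $\varpi\cO_v$. For every $e\geq1$ we have $\delta(\varpi^{1/e})=\varpi^{1/e}\delta(\varpi)/(e\varpi)$, so $\delta$ preserves $\cO_v[\varpi^{1/e}]$. If $w$ lies above $v$ with ramification index $e$, then by Abhyankar's lemma $\cO_w$ is the intersection of $K'$ with an unramified extension of $\cO_v[\varpi^{1/e}]$. Hence $\delta\cO_w\subset\cO_w$.

Apply these inclusions to $f$ where $f$ is regular, and to $1/f$ elsewhere, using $\partial f=-f^2\partial(1/f)$. The polar divisor of $\partial f$ is then at most twice that of $f$ plus the pullback of $\sum_vn_vv$. Take $c=\sum_vn_v\deg(v)$.
\end{proof}

\subsection{A differential equation for the division group}

Let $\Omega$ be any ultrapower as in \S\ref{sec:ultra}, with $\partial$ acting componentwise. Let $E$ be a variety over $\Kb$, and let $D$ be a derivation of $\cO_E$ extending $\partial$. It extends to $E_\Omega$ by the Leibniz rule. A point $e\in E(\Omega)$ is \emph{horizontal} if
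\[
\partial(f(e))=(Df)(e)
\]
for all functions $f$ regular at $e$. It is enough to check this for $f$ defined over $\Kb$. In particular, a family of horizontal points of $E(\Kb)$ defines a horizontal point of $E(\Omega)$.

\begin{lemma}\label{lem:dgroup}
There are a connected commutative algebraic group $E$ over $\Kb$, a homomorphism $p:E\to G_\Kb$, and a derivation $D$ of $\cO_E$ extending $\partial$, such that
\begin{enumerate}
\item the origin is horizontal, and every point of $\Gamma$ lifts to a horizontal point of $E(\Kb)$;
\item translation by a horizontal point of $E(\Omega)$ commutes with $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(E,\ell)$, where $E$ is a commutative extension of $G_\Kb$ by a vector group $V$, and $\ell:\Gamma\to E(\Kb)$ is a homomorphism with dense image that lifts the inclusion of $\Gamma$. The group $G_\Kb$ gives such a pair, since $\Gamma$ contains all torsion points. For any pair there is an exact sequence of $\Kb$-vector spaces
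\[
\Hom(E,\Ga)\longrightarrow\Hom(V,\Ga)\longrightarrow\Ext(G_\Kb,\Ga).
\]
By density, the first term embeds in $\Hom(\Gamma,\Kb)$. Since $\Ext(\Gm,\Ga)=0$, the last is a quotient of $\Ext(A_\Kb,\Ga)=H^1(A_\Kb,\cO)$; see \cite[Chapter~VII]{Ser88}. So $\dim V\leq\operatorname{rank}\Gamma+\dim A$, and we may choose a pair with $\dim E$ maximal.

For a $\Kb$-algebra $R$, make the dual numbers $R[\varepsilon]$ into a $\Kb$-algebra by $c\mapsto c+\varepsilon\,\partial c$. The functor $R\mapsto E(R[\varepsilon])$ is represented by the twisted tangent bundle $\tau E$, a commutative extension of $E$ by the vector group $\operatorname{Lie}E$. The structure map $\Kb\to\Kb[\varepsilon]$ induces a homomorphism $\nabla:E(\Kb)\to\tau E(\Kb)$ that splits the projection on points.

Let $E'\subset\tau E$ be the closure of $\nabla\ell(\Gamma)$. It maps onto $E$. In characteristic zero every commutative unipotent group is a vector group, so the kernels of $E'\to E$ and $E'\to G_\Kb$ are vector groups. Thus $(E',\nabla\ell)$ is again a pair, and maximality forces $E'\to E$ to be an isomorphism. Its inverse is a section $E\to\tau E$. Such a section is a homomorphism $\cO_E\to\cO_E[\varepsilon]$, $f\mapsto f+\varepsilon Df$, where $D$ is a derivation extending $\partial$. The section agrees with $\nabla$ on $\ell(\Gamma)$, which means that the points of $\ell(\Gamma)$ are horizontal. This proves (1).

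Let $\mu:E\times E\to E$ be the addition, and let $f$ be a local function on $E$. The functions $\mu^*(Df)$ and $(D\otimes1+1\otimes D)(\mu^*f)$ both take the value $\partial(f(e+e'))$ at each point $(e,e')\in\ell(\Gamma)^2$ of their domain. By density they are equal. Substituting a horizontal point for the second variable gives (2).
\end{proof}

\subsection{Loci of division points}

We show that the locus of a point of $\Gamma^*$ over a differential field is a coset. The reason is that the solutions of a fixed linear problem can only move with constant parameters.

\begin{lemma}\label{lem:linear}
Let $V$ be a finite-dimensional $\Kb$-vector space with an additive map $D$ satisfying $D(cv)=(\partial c)v+cDv$. Then every $D$-stable subspace of $V\otimes_\Kb\Omega$ is defined over the compositum $\Kb k^*$.
\end{lemma}

\begin{proof}
Passing to an exterior power, we may assume that the subspace is a line. Let $w=(w_i)$ span it, with $Dw=\theta w$. Then almost every $w_i$ spans a $D$-stable line in $V$. Among the vectors of $V$ that span $D$-stable lines, choose a maximal linearly independent family $v_1,\ldots,v_r$, and write $Dv_j=\theta_jv_j$. Almost every $w_i$ lies in their span, so $w=\sum_ja_jv_j$ with $a_j\in\Omega$. Rescale $w$ so that $a_l=1$ for some $l$. Comparing coefficients gives $\theta=\theta_l$ and
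\[
\partial a_j=(\theta_l-\theta_j)a_j.
\]
The ratio of two nonzero solutions of this equation in $\Kb$ is killed by $\partial$, so its solutions in $\Kb$ form a set $kb_j$ with $b_j\in\Kb$. Almost all components of $a_j$ are such solutions. Hence $a_j\in k^*b_j$.
\end{proof}

\begin{proposition}\label{prop:coset}
Let $\Phi\subset\Omega$ be an algebraically closed subfield that contains $\Kb$ and $k^*$ and is stable under $\partial$. For every $\gamma\in\Gamma^*$ there is a semi-abelian subvariety $B\subset G_\Omega$ with $\Loc(\gamma/\Phi)=\gamma+B$.
\end{proposition}

\begin{proof}
Take $E,p,D$ from Lemma~\ref{lem:dgroup}, lift $\gamma$ to a horizontal point $e\in E(\Omega)$, and put $\Sigma=\Loc(e/\Phi)$. If a function $f$ over $\Phi$ vanishes at $e$, then $Df$ is again defined over $\Phi$, and $(Df)(e)=\partial(f(e))=0$. So the ideal of $\Sigma$ is $D$-stable. By Lemma~\ref{lem:dgroup}(2), so is the ideal of $\Sigma-e$.

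Let $\operatorname{Spec}R$ be an affine neighborhood of the origin in $E$. Let $\mathfrak m\subset R$ be the ideal of the origin, and let $J\subset R_\Omega$ be the ideal of $\Sigma-e$. As the origin is horizontal, $D$ acts on each finite-dimensional space $R/\mathfrak m^n$. The image of $J$ in $(R/\mathfrak m^n)\otimes\Omega$ is $D$-stable, so it is defined over $\Phi$ by Lemma~\ref{lem:linear}. Since $J$ is a prime ideal contained in $\mathfrak mR_\Omega$, Krull's intersection theorem gives $J=\bigcap_n(J+\mathfrak m^nR_\Omega)$. Therefore every $\sigma\in\Aut(\Omega/\Phi)$ preserves $J$, and
\[
\Sigma-\sigma e=\sigma(\Sigma-e)=\Sigma-e.
\]
Thus the orbit of $e$ lies in $e+\Stab(\Sigma)$, which is a closed subset of $\Sigma$. The orbit is dense in $\Sigma$, so $\Sigma=e+\Stab(\Sigma)$. Its image under $p$ is an irreducible coset in which the orbit of $\gamma$ is dense, and is therefore $\Loc(\gamma/\Phi)$.
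\end{proof}

\subsection{Descent and completion of the inequality}\label{sec:descent}

We would like to apply Proposition~\ref{prop:coset} to the field $\Omega_s$, but this field need not be stable under $\partial$. Galois descent provides a subfield that is stable and over which the locus is the same.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Suppose the theorem is false. Let $I$ be the directed set of pairs $(Z,n)$, with $Z\subsetneq X$ closed and $n\geq1$, and fix an ultrafilter containing all the sets $\{i:i\geq i_0\}$. For $i=(Z,n)$ choose $x_i\in(X\setminus Z)(\Kb)$ and $\gamma_i\in\Gamma$ with
\[
\hh_L(x_i)>ns_i,\qquad\text{where }s_i=1+\hh_L(x_i-\gamma_i).
\]
These families define $x\in X(\Omega)$ and $\gamma\in\Gamma^*$; put $z=x-\gamma$. The point $x$ lies in no proper closed subset of $X$ defined over $\Kb$. By Lemma~\ref{lem:fields}(2),
\begin{equation}\label{eq:contradiction}
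z\in G(\Omega_s),\qquad x\notin G(\Omega_s).
\end{equation}

Let $\Phi$ be the algebraic closure of $F^*\cap\Omega_s$ in $\Omega$. It contains $\Kb$ and $k^*$ and is contained in $\Omega_s$. By Lemma~\ref{lem:derivative}, the field $F^*\cap\Omega_s$ is stable under $\partial$, and hence so is $\Phi$. Proposition~\ref{prop:coset} gives $\Loc(\gamma/\Phi)=\gamma+B$.

We claim that $\Loc(\gamma/\Omega_s)=\Loc(\gamma/\Phi)$. The group $\Gal(\Kb/F)^I$ acts on $\Omega$ componentwise, with fixed field $F^*$. It fixes $\gamma$, and it preserves $\Omega_s$ because heights are Galois invariant. Embed $G$ in a projective space over $K$. In each degree, the space of forms over $\Omega_s$ that vanish at $\gamma$ is stable under this group. Its reduced echelon basis with respect to the monomials is unique, hence fixed, and so has coefficients in $F^*\cap\Omega_s$. This proves the claim.

The subvariety $X_\Omega-z$ is defined over $\Omega_s$ and contains $\gamma$. By the claim it contains $\gamma+B$, so
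\[
x+B\subset X_\Omega.
\]
Every torsion point $\xi$ of $B$ is $\Kb$-rational, and $x$ lies in $X\cap(X-\xi)$. This closed subset must then be all of $X$, so $\xi\in\Stab(X)$. Thus $B$ has finitely many torsion points, and $B=0$. It follows that $\gamma\in G(\Phi)\subset G(\Omega_s)$. Then $x=\gamma+z$ lies in $G(\Omega_s)$, contrary to \eqref{eq:contradiction}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:special} holds, then $X-\gamma$ has dense small points by Theorem~\ref{thm:LY}. So (2) implies (1).

Assume (1). The group $q(\Gamma)$ is divisible. It contains all torsion points of $\widetilde G$, which lift to torsion points of $G$ because $S$ is divisible. Hence it is the division group of $q(\Gamma_0)$. The subvariety $q(X)$ has finite stabilizer, and by Lemma~\ref{lem:functorial} it satisfies (1) for $q(\Gamma)$. After extending $K$ and replacing $G,X,\Gamma$ by their images under $q$, we may therefore assume that $\Stab(X)$ is finite.

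Take $Z$ from Theorem~\ref{thm:height}, and let $n\geq1$. The points $x\in(X\setminus Z)(\Kb)$ with $\rho(x-\gamma)<1/(2n)$ for some $\gamma\in\Gamma$ are dense in $X$. Their heights are bounded by Theorem~\ref{thm:height}, so $\rho$ is bounded on the elements $\gamma$ that occur. Since $\Gamma\otimes\bR$ has finite dimension, these elements are covered by finitely many $\rho$-balls of radius $1/(2n)$ with centers in $\Gamma$. As $X$ is irreducible, one of the centers $\gamma_n$ makes the set
\[
E_n=\{x\in X(\Kb):\rho(x-\gamma_n)<1/n\}
\]
dense in $X$.

Proposition~\ref{prop:bounded} gives $a\in G(\Kb)$ with $\liminf_n\rho(a-\gamma_n)=0$, and Lemma~\ref{lem:point} gives $\gamma\in\Gamma$ with $\rho(a-\gamma)=0$. On $E_n$ we then have $\rho(x-\gamma)<1/n+\rho(a-\gamma_n)$. So $X-\gamma$ has dense small points, and Theorem~\ref{thm:LY} yields $X=\gamma+\xi+\varphi(Y_\Kb)$ with $\xi$ torsion. Since $\gamma+\xi\in\Gamma$, this is (2).

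For the last assertion, let $\tr:(G_1)_\Kb\to\widetilde G$ be the trace, that is, the universal homomorphism from a constant semi-abelian variety \cite[Corollary~2.4.4(2)]{Liu24}. Its kernel is defined over $k$ by \S\ref{sec:notation}, so universality provides a left inverse to $G_1\to G_1/\ker(\tr)$. Hence $\tr$ is injective and is an admissible choice of $\varphi$. Conversely, any $\varphi$ in \eqref{eq:special} factors as $\tr\circ\psi_\Kb$, where $\psi:G_0\to G_1$ is defined over $k$ and has finite kernel. We may then replace $Y$ by the subvariety $\psi(Y)$.
\end{proof}

\end{document}
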